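\documentclass[12pt, a4paper]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\x{\mathbf x}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\bR{{\mathbb R}}
\newcommand\wh{\widehat}
\newcommand\pto{\stackrel{\mathbb P}\rightarrow}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\tr{{\mathrm{tr}}}
\newcommand\ind{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
\Large A short proof of the Marchenko-Pastur law\\ for the random tensor model
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the vector of all products of $d$ out of $n$ independent standardized random variables. Yaskov found conditions under which its sample covariance matrix obeys the Marchenko-Pastur law, and showed that they are necessary for i.i.d.\ variables with nonconstant modulus. We give a short proof of both statements, assuming only second moments. Sufficiency follows from one martingale expansion and Doob's maximal inequality, and necessity from the Cauchy-Schwarz inequality. When $d=o(n)$, the same proof yields a necessary and sufficient condition for variables that are not identically distributed.
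\end{abstract}

\section{Introduction}

This note concerns the spectrum of the sample covariance matrix
\[
\wh\Sigma_N=\frac1N\sum_{m=1}^N\x_{pm}\x_{pm}^\top
\]
built from independent copies $\x_{p1},\ldots,\x_{pN}$ of a random vector $\x_p$ of the following kind.

\begin{definition}\label{RT}\normalfont
Let $1\leqslant d\leqslant n$ and $p=\binom nd$. Take independent real random variables $X_1,\ldots,X_n$ with $\e X_k=0$ and $\e X_k^2=1$, and put $x_i=\prod_{k\in i}X_k$ for $i\subseteq\{1,\ldots,n\}$, with $x_\varnothing=1$. We say that the vector $\x_p=(x_i)_{|i|=d}$ in $\bR^p$ follows the random tensor model.
\end{definition}

Suppose that $p/N$ has a positive limit. For bounded fourth moments and $d^3=o(n)$, convergence of the spectral distribution of $\wh\Sigma_N$ to the Marchenko-Pastur (MP) law \cite{MP} is due to Bryson, Vershynin, and Zhao \cite{BVZ}. Yaskov \cite{Y23} reaches the range $d^2=o(n)$ that they conjectured. His theorem, restated as Theorem \ref{th:main} below, needs no fourth moments and has a converse.

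The proof in \cite{Y23} reduces the problem to quadratic forms in $\x_p$ by a general criterion (see \cite{BZ}, \cite{Y16a}, \cite{Y16b}) and then has three stages. First, the variance of a quadratic form is bounded by counting quadruples of sets with prescribed intersections. Second, the fourth moments are removed by comparing $\x_p$ with truncated, recentred and rescaled tensors. Third, the converse is derived from a law of large numbers for elementary symmetric polynomials. This last stage uses a saddle-point approximation, the inequalities of Maclaurin and Feige, and bounds for concentration functions.

Several later papers return to the model. Variables of modulus one are treated in \cite{Y25}. Diaconu \cite{D} gives another proof of sufficiency for symmetric subgaussian variables, through power series and higher moments of quadratic forms. Cheng and Mikulincer \cite{CM} allow exchangeable unconditional $(X_1,\ldots,X_n)$ under mixed fourth moment conditions. Xie \cite{X} finds the limit for $d^2/n\to\lambda<\infty$ when the variables are i.i.d.\ with a finite fourth moment. He uses the spectrum of the Johnson graph and an orthogonal expansion, in which the products $x_ix_j$ are grouped by the symmetric difference $i\Delta j$. None of these results contains Theorem \ref{th:main}.

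We keep the general criterion and replace the three stages by two inequalities. For the first, we expose $X_1,\ldots,X_n$ one at a time. All increments of a quadratic form are then controlled by a single nonnegative martingale, generated by the squared norm of the tensor of order $d-1$. By Doob's inequality, only the mean of this martingale matters. Hence no fourth moments arise, there are no intersections to count, and the tensor is never modified. The closest precedents concern products of $d$ independent vectors: Lytova \cite{L} applies the Efron-Stein inequality to the factors, and Vershynin \cite{V} conditions on them successively and controls partial products of their norms by a maximal inequality.

For the second inequality, we correlate $\x_p^\top\x_p$ with a truncated version of its H\'ajek projection. A footnote in \cite{Y23} considers this projection, but only for convergence in $L_2$. The truncation, borrowed from the classical weak law of large numbers, makes it usable in $L_1$. The last step is a standard way of bounding a total variation distance from below by two moments of a test statistic.

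The statements are collected in Section \ref{results} and proved in Section \ref{proofs}.

\section{Main results}\label{results}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $[n]_d$ for the family of $d$-element subsets of $\{1,\ldots,n\}$. If $A\in\bR^{p\times p}$ is symmetric, $\mu_A$ is the measure that gives mass $1/p$ to each eigenvalue of $A$, counted with multiplicity. The MP law $\mu_\rho$, $\rho>0$, has an atom of size $\max\{1-1/\rho,0\}$ at zero and the density $\sqrt{(a_+-x)(x-a_-)}/(2\pi\rho x)$ between the points $a_\pm=(1\pm\sqrt\rho)^2$. Limits are taken as $N\to\infty$. The numbers $d,n,p$ and all distributions may depend on $N$.

From random matrix theory we need only the following known criterion. It involves no tensor structure, and \cite{Y23} also takes it from earlier work. Its hypothesis is

\smallskip
(A) $(\x_p^\top A_p\x_p-\tr(A_p))/p\pto0$ whenever $A_p\in\bR^{p\times p}$ are nonrandom, symmetric, and satisfy $\|A_p\|\leqslant1$.

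\begin{theorem}\label{th:crit}
Let $\x_p$ be random vectors in $\bR^p$ with $\e\x_p\x_p^\top=I_p$, and let $p/N\to\rho>0$. Then {\rm (A)} implies
\begin{equation}\label{eq:mp}
\mu_{\wh\Sigma_N}\to\mu_\rho\quad\text{weakly, with probability one,}
\end{equation}
and \eqref{eq:mp} implies $\x_p^\top\x_p/p\pto1$.
\end{theorem}

For the two implications, see Theorem 2.1 and the subsequent remark in \cite{Y16a}, and Theorem 1.1 in \cite{Y16b}, respectively.\footnote{These papers label the distributions by $p$ rather than $N$. To pass to the present form, take subsequences along which $p$ strictly increases and use standard Gaussian vectors in the missing dimensions. Subsequences suffice because, for independent columns, \eqref{eq:mp} is equivalent to $\e\mu_{\wh\Sigma_N}\to\mu_\rho$; see the first step in the proof of Theorem 1.1 in \cite{BZ}.} The criterion applies to the random tensor model, since the variables $x_i$ are orthonormal.

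Both of our inequalities are expressed through the quantity
\[
\gamma=\sum_{k=1}^n\e\kappa(\xi_k),\qquad\text{where}\quad \xi_k=\frac dn(X_k^2-1)\quad\text{and}\quad\kappa(y)=\min\{y^2,|y|\}.
\]
The first one says that quadratic forms concentrate when $\gamma$ and $d/n$ are small.

\begin{theorem}\label{th:upper}
Let $\x_p$ follow the random tensor model with $2d\leqslant n$, and let $A\in\bR^{p\times p}$ be symmetric with $\|A\|\leqslant1$. Then, for all $\varepsilon,t>0$,
\[
\p\big(|\x_p^\top A\x_p-\tr(A)|>\varepsilon p\big)\leqslant\frac2t+\frac{2\sqrt{td/n}+t\sqrt\gamma+2t\gamma}{\varepsilon}.
\]
\end{theorem}

This gives the direct part of the main theorem, which is Theorem 2.3 in \cite{Y23}.

\begin{theorem}\label{th:main}
Let $\x_p$ follow the random tensor model with $\binom nd/N\to\rho>0$. If
\begin{equation}\label{eq:cond}
\max_{k\leqslant n}\,d\,\e X_k^2\ind(dX_k^2>n)\to0\quad\text{and}\quad
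\max_{k\leqslant n}\,\frac{d^2}n\,\e X_k^4\ind(dX_k^2\leqslant n)\to0,
\end{equation}
then \eqref{eq:mp} holds. If all $X_k$ are distributed as one random variable $X$, which does not depend on $N$ and satisfies $\p(X^2=1)<1$, then \eqref{eq:cond} is also necessary for \eqref{eq:mp}.
\end{theorem}

Necessity rests on the second inequality, which holds for all $d\leqslant n$.

\begin{theorem}\label{th:lower}
If $\x_p$ follows the random tensor model, then
\[
\e\Big|\frac{\x_p^\top\x_p}p-1\Big|\geqslant\frac\gamma{5+\gamma}.
\]
\end{theorem}

We obtain Theorem \ref{th:main} through the following consequence of the two inequalities.

\begin{corollary}\label{cor}
Let $\x_p$ follow the random tensor model with $\binom nd/N\to\rho>0$. Then \eqref{eq:mp} implies $\gamma\to0$. If $d=o(n)$, then \eqref{eq:mp} is equivalent to $\gamma\to0$.
\end{corollary}

Here the distributions of $X_k$ may vary with both $k$ and $N$, and in this generality the equivalence appears to be new. For random signs we have $\gamma=0$, so \eqref{eq:mp} holds for all $d=o(n)$, as is known from \cite{Y25}. The variance bounds of \cite{Y23}, which are of separate interest, are neither used nor reproved here.

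\section{Proofs}\label{proofs}

We write $\x=\x_p$ and $\gamma_k=\e\kappa(\xi_k)$. Both inequalities use the bounded variables
\[
\eta_k=\min\{\xi_k,1\},\qquad h_k=\eta_k-\e\eta_k.
\]
Since $\xi_k\geqslant-1$, we have $|\eta_k|\leqslant1$, $\eta_k^2\leqslant\xi_k\eta_k=\kappa(\xi_k)$, and $0\leqslant\xi_k-\eta_k\leqslant\kappa(\xi_k)$. Since $\e\xi_k=0$, we also have $\xi_k-h_k=(\xi_k-\eta_k)-\e(\xi_k-\eta_k)$. Therefore,
\begin{gather}
\e h_k=0,\qquad\e h_k^2\leqslant\gamma_k,\qquad\e|\xi_k-h_k|\leqslant2\gamma_k,\label{eq:h1}\\
\e\xi_kh_k=\gamma_k,\qquad\e\xi_kh_k^2=\e\kappa(\xi_k)\eta_k-2\gamma_k\e\eta_k\leqslant3\gamma_k.\label{eq:h2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $\e_k$ be the conditional expectation given $X_1,\ldots,X_k$, with $\e_0=\e$. For each $k$, write $\x=\bu_k+X_k\bv_k$, where the vectors
\[
\bu_k=\big(x_i\ind(k\notin i)\big)_{i\in[n]_d},\qquad\bv_k=\big(x_{i\setminus\{k\}}\ind(k\in i)\big)_{i\in[n]_d}
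\]
do not involve $X_k$. Apply $\e_k-\e_{k-1}$ to $\x^\top A\x=\bu_k^\top A\bu_k+2X_k\bv_k^\top A\bu_k+X_k^2\bv_k^\top A\bv_k$ and sum over $k$. By independence,
\begin{equation}\label{eq:mart}
\frac{\x^\top A\x-\tr(A)}p=\sum_{k=1}^n(b_kX_k+c_k\xi_k),
\end{equation}
where
\[
b_k=\frac2p\,\e_{k-1}\bv_k^\top A\bu_k,\qquad c_k=\frac n{dp}\,\e_{k-1}\bv_k^\top A\bv_k.
\]
We bound these coefficients by means of the nonnegative martingale
\[
W_k=\frac n{dp}\,\e_k\sum_{j\in[n]_{d-1}}x_j^2,\qquad W_0=\frac n{dp}\binom n{d-1}=\frac n{n-d+1}\leqslant2.
\]
As $\|\bv_k\|^2\leqslant\sum_{j\in[n]_{d-1}}x_j^2$, we have
\begin{equation}\label{eq:c}
|c_k|\leqslant\frac n{dp}\,\e_{k-1}\|\bv_k\|^2\leqslant W_{k-1}.
\end{equation}

Next, let $A=(a_{ij})$. Then $\bv_k^\top A\bu_k$ is the sum of the terms $a_{ij}x_{i\setminus\{k\}}x_j$ with $k\in i\setminus j$. If $i\Delta j$ contains some $l>k$, then $X_l$ enters such a term to the first power, and $\e_{k-1}$ sends the term to zero. So $b_k$ does not change if $A$ is replaced by the matrix $A^{(k)}$ that retains the entries $a_{ij}$ with $i\neq j$ and $\max(i\Delta j)=k$ and has zeros elsewhere. The conditional Cauchy-Schwarz inequality and \eqref{eq:c} give
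\begin{equation}\label{eq:b}
b_k^2\leqslant\frac{4d}{np}\,W_{k-1}\,\e_{k-1}\|A^{(k)}\bu_k\|^2.
\end{equation}
The variables $x_j$ are orthonormal, and each entry of $A$ is retained for at most one $k$. Hence
\begin{equation}\label{eq:hs}
\sum_{k=1}^n\e\|A^{(k)}\bu_k\|^2\leqslant\sum_{i,j}a_{ij}^2\leqslant p.
\end{equation}

Put $J_k=\ind(W_{k-1}\leqslant t)$. By Doob's maximal inequality, $J_1=\ldots=J_n=1$ outside an event of probability at most $W_0/t\leqslant 2/t$. Outside this event, the sum in \eqref{eq:mart} equals
\[
R=\sum_{k=1}^nJ_kb_kX_k+\sum_{k=1}^nJ_kc_kh_k+\sum_{k=1}^nJ_kc_k(\xi_k-h_k).
\]
By \eqref{eq:c}--\eqref{eq:hs}, we have $|J_kc_k|\leqslant t$ and $\sum_k\e(J_kb_k)^2\leqslant4td/n$. The coefficients $J_kb_k$ and $J_kc_k$ depend only on $X_1,\ldots,X_{k-1}$, so each of the first two sums in $R$ has orthogonal terms. We estimate these two sums in $L_2$ and the third in $L_1$. In view of \eqref{eq:h1},
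\[
\e|R|\leqslant2\sqrt{td/n}+t\sqrt\gamma+2t\gamma.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $U=p^{-1}\sum_{i\in[n]_d}x_i^2$ and $T=\sum_{k=1}^nh_k$. A given $k$ belongs to a fraction $d/n$ of the sets $i\in[n]_d$. Thus, for every bounded Borel function $f$,
\[
\e Uf(X_k)=\Big(1-\frac dn\Big)\e f(X_k)+\frac dn\,\e X_k^2f(X_k)=\e(1+\xi_k)f(X_k).
\]
By \eqref{eq:h1} and \eqref{eq:h2}, this gives $\e Uh_k=\gamma_k$ and $\e Uh_k^2\leqslant4\gamma_k$.

Let $k\neq l$. Then $\e x_i^2h_kh_l=0$ unless $k,l\in i$, and in that case
\[
\e x_i^2h_kh_l=\e X_k^2h_k\cdot\e X_l^2h_l=(n/d)^2\gamma_k\gamma_l.
\]
The fraction of such sets $i$ is $\frac{d(d-1)}{n(n-1)}\leqslant(d/n)^2$, so $\e Uh_kh_l\leqslant\gamma_k\gamma_l$. Altogether,
\[
\e T=0,\qquad\e T^2\leqslant\gamma,\qquad\e UT=\gamma,\qquad\e UT^2\leqslant4\gamma+\gamma^2.
\]
As $|U-1|\leqslant U+1$, the Cauchy-Schwarz inequality yields
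\[
\gamma^2=\big(\e(U-1)T\big)^2\leqslant\e|U-1|\cdot\e(U+1)T^2\leqslant\gamma(5+\gamma)\,\e|U-1|.
\]
This proves the theorem for $\gamma>0$, and the case $\gamma=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $d/n\to0$ and $\gamma\to0$. Sending first $N$ and then $t$ to infinity in Theorem \ref{th:upper}, we get (A). Then \eqref{eq:mp} holds by Theorem \ref{th:crit}.

Conversely, let \eqref{eq:mp} hold. By Theorem \ref{th:crit}, $U=\x^\top\x/p\pto1$. Since $U\geqslant0$ and $\e U=1$, bounded convergence gives $\e|U-1|=2\e\max\{1-U,0\}\to0$. Then $\gamma\to0$ by Theorem \ref{th:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $q=d/n$ and $L=\max_{k\leqslant n}n\e\kappa(qX_k^2)$. For each $k$, the two expressions in \eqref{eq:cond} add up to $n\e\kappa(qX_k^2)$, so \eqref{eq:cond} means that $L\to0$. It remains to compare $L$ with $\gamma$. For $z\geqslant0$ and $y\in\bR$,
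\begin{equation}\label{eq:kappa}
\kappa(q(z-1))\leqslant\kappa(qz)+q^2,\qquad\kappa(qz)\leqslant4\kappa(q(z-1))+4q^2,\qquad\kappa(qy)\geqslant q^2\kappa(y).
\end{equation}
To check the first bound, consider $z\geqslant1$ and $z<1$ separately. For the second, consider $z\geqslant2$, where $z\leqslant2(z-1)$, and $z<2$. The third holds because $q\leqslant1$.

Let $L\to0$. As $\kappa(z)\geqslant z-1/4$, the third bound in \eqref{eq:kappa} gives $L\geqslant\frac34nq^2$. Hence $nq^2=d^2/n\to0$, and the first bound gives $\gamma\leqslant L+nq^2\to0$. Now \eqref{eq:mp} follows from Corollary \ref{cor}.

Conversely, let \eqref{eq:mp} hold and let all $X_k$ be distributed as $X$. Then $\gamma\to0$ by Corollary \ref{cor}. The third bound in \eqref{eq:kappa} gives $\gamma\geqslant nq^2\,\e\kappa(X^2-1)$, and the last expectation is a positive constant. Hence $nq^2\to0$, and the second bound gives $L\leqslant4\gamma+4nq^2\to0$.
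\end{proof}

\end{document}
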